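\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\half}{\tfrac12}
\newcommand{\one}{\mathbf{1}}

\title{Optimal Stopping for Several Maximum Processes:\\ Dubins' Spider Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Brownian motion moves on $n$ half-lines joined at a point. Dubins asked how to stop it so as to maximise the expected total length visited for a given expected time. The answer was known for $n\le2$. We give a semi-explicit solution for every $n$. The optimal rule is described by one function of the $n$ running maxima. This function is the unique solution of an explicit Volterra-type equation and also its least supersolution, as in Peskir's maximality principle. We deduce that the best constant $C_n$ in Dubins' inequality, which equals $\sqrt{n+1}$ for $n\le2$, is strictly smaller for every $n\ge3$. A first-order differential equation determines $C_n$ up to $O(n^{-1/2})$, and $C_n^2=\log^2n+\pi^2/3-2+O(1/\log n)$.
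\end{abstract}

\section{Introduction}

Let $(X,I)=\{(X_t,I_t):t\ge0\}$ be the Brownian spider with $n\geq1$ legs, that is, Walsh's Brownian motion on $n$ half-lines with a common origin \cite{BPY}. The distance $X$ from the origin is a reflected Brownian motion, and each of its excursions is placed on a leg $I\in\{1,\dots,n\}$ chosen uniformly and independently. Every leg has its own maximum process. For $s\in[0,\infty)^n$ put
\[
S^j_t:=s_j\vee\sup_{r\le t}X_r1_{\{I_r=j\}},\qquad S_t:=(S^1_t,\dots,S^n_t),\qquad R_t:=\sum_{j=1}^nS^j_t .
\]
For $0\le x\le s_i$, let $\Pb_{x,i,s}$ be the law under which $(X,I,S)$ starts at $(x,i,s)$. We study the optimal stopping problem
\begin{equation}\label{problem}
U(x,i,s):=\sup_\tau\E_{x,i,s}\big[R_\tau-R_0-\tau\big],
\end{equation}
where $\tau$ ranges over the stopping times of $(X,I)$ with finite mean. At the origin the label is irrelevant, and we write $u(s):=U(0,i,s)$.

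Problems with a single maximum process have a well developed theory, which goes back to \cite{DS,DSS,SS}. For diffusions, Peskir \cite{Pes98} showed that the optimal boundary is an extremal solution of a first-order differential equation; see \cite{Obl,RZ} for the scope of this maximality principle. Kyprianou and Ott \cite{KO}, following \cite{AKP,Ott}, found the same pattern in capped lookback problems for spectrally negative L\'evy processes. Their paper is the starting point of this one. We ask what takes the place of the differential equation and of its extremal solution when there are several maxima.

The basic example is due to Dubins. It asks for the optimal rule in \eqref{problem} or, equivalently, for the least constant $C_n$ such that the spider started at the origin with $s=0$ satisfies
\begin{equation}\label{dubins}
\E\big[S^1_\tau+\dots+S^n_\tau\big]\le C_n\sqrt{\E[\tau]}\qquad\text{for all stopping times }\tau .
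\end{equation}
Dubins and Schwarz \cite{DS} proved that $C_1=\sqrt2$. For $n=2$ the left-hand side is the expected range of a Brownian motion. Dubins, Gilat and Meilijson \cite{DGM} proved that $C_2=\sqrt3$ and recorded the case $n\ge3$ as an open problem. Ernst \cite{Ernst} revisited the known cases by dynamic programming and cast doubt on the natural extrapolation $C_n=\sqrt{n+1}$. Bednarz, Ernst and Os\k{e}kowski \cite{BEO} solved the related problem for the diameter, in which only the two longest legs count. Peskir \cite{Pes14} treated the range of a diffusion, and \cite{LMS} treats payoffs that depend on the position of a spider alone. To our knowledge the optimal rule in \eqref{problem} was not known for any $n\ge3$.

We prove that for every $n$ it is optimal to stop at
\begin{equation}\label{tau}
\tau^*=\inf\{t\ge0:\ w(S_t)\le X_t\le S^{I_t}_t-\half\},
\end{equation}
where $w$ is the unique solution of equation \eqref{eq} below, and that $C_n=2w(0)$. The solution is semi-explicit: for $n\ge3$ we do not obtain an elementary formula for $C_n$. The equation does, however, give a convergent scheme for $C_n$, closed-form bounds, and a proof that $C_n<\sqrt{n+1}$ for all $n\ge3$. For many legs it leads back to a first-order differential equation, from which we obtain
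\[
C_n^2=\log^2n+\frac{\pi^2}{3}-2+O\Big(\frac1{\log n}\Big).
\]

Section~\ref{s:app} relates \eqref{problem} to \eqref{dubins}, and Section~\ref{s:pre} collects the tools we need. A candidate solution is derived in Section~\ref{s:cand} and the results are stated in Section~\ref{s:main}. Section~\ref{s:ex} contains examples and Section~\ref{s:proofs} the proofs. An auxiliary lemma and the computation for three legs are in the appendices.

\section{Application to Dubins' inequality}\label{s:app}

Start at the origin with $s=0$. By Brownian scaling, $\E[R_\tau-c\tau]\le u(0)/c$ for all $c>0$. Minimising over $c$ gives $\E[R_\tau]\le2\sqrt{u(0)\E[\tau]}$. If $\tau^*$ is optimal in \eqref{problem}, then
$\E[R_{\tau^*}]=u(0)+\E[\tau^*]\ge2\sqrt{u(0)\E[\tau^*]}$. We shall see that $\tau^*$ exists and that $u(0)>0$. Hence
\begin{equation}\label{Cn}
C_n=2\sqrt{u(0)},\qquad \E[\tau^*]=u(0),
\end{equation}
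and $\tau^*$ attains equality in \eqref{dubins}. Its rescalings solve Dubins' problem for every prescribed expected time.

\section{Preliminaries}\label{s:pre}

Write $X=x+B+L$, where $B$ is a Brownian motion and $L$ is the local time at the origin, and put $X^j:=X1_{\{I=j\}}$. We use two standard facts (cf.\ \cite{BPY}). First,
\begin{equation}\label{Xj}
dX^j=1_{\{I=j\}}\,dB+n^{-1}dL .
\end{equation}
Second, the excursions on the different legs, indexed by $L$, form independent Poisson point processes, and on each leg those higher than $y$ arrive at rate $1/(ny)$.

For $s\in[0,\infty)^n$, let $s^{i,y}$ be $s$ with its $i$-th coordinate replaced by $y$. We write $z_+=z\vee0$ and $\log^+=(\log)_+$.

Two classical computations on a single leg will be needed. Suppose that $s_i=r>0$ and $K\ge r$, start at $(x,i,s)$, and let $T$ be the first time that $X\in\{0,K\}$. Then $\E[T]=x(K-x)$ and $\Pb[S^i_T\ge y]=x/y$ for $r<y\le K$. So for a bounded Borel function $h$ and a constant $b$,
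\begin{multline}\label{plan}
\E\big[S^i_T-r-T+h(S^i_T)1_{\{X_T=0\}}+b1_{\{X_T=K\}}\big]\\
=h(r)+x^2+x\Big\{\frac bK-K+\log\frac Kr-\frac{h(r)}r+\int_r^K\frac{h(y)}{y^2}\,dy\Big\}.
\end{multline}
The other computation is that of Dubins and Schwarz \cite{DS}. By It\^o's formula, up to the first visit to the origin,
\begin{equation}\label{DS}
(X_t-S^i_t+\half)_+^2+S^i_t-t
\end{equation}
is a supermartingale, and it is a martingale until $X_t\le S^i_t-\half$.

The following lemma is proved in Appendix~\ref{app:A}.

\begin{lem}\label{general}
The function $U$ is non-negative, bounded and continuous, and it is non-increasing and $1$-Lipschitz in each $s_j$. The first entry time $\tau_D$ of $(X,I,S)$ into $D:=\{U=0\}$ has finite mean and is optimal. Every stopping time $T$ with finite mean satisfies
\begin{equation}\label{DP}
U(x,i,s)\ge\E_{x,i,s}\big[R_T-R_0-T+U(X_T,I_T,S_T)\big],
\end{equation}
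with equality if $T\le\tau_D$.
\end{lem}

\section{Candidate solution}\label{s:cand}

The reasoning in this section is heuristic. On leg $i$ there are two reasons to continue. Near the tip $s_i$ one hopes to cover new ground, and near the origin one hopes to switch to a better leg. In the continuation region $U_{xx}=2$. Writing $w=\sqrt u$, smooth fit suggests that $U$ equals $(w(s)-x)^2$ near the origin and $(x-s_i+\half)^2$ near the tip. There is room for both pieces exactly when $s_i\ge w(s)+\half$. We then call leg $i$ \emph{saturated}, and otherwise \emph{active}.

The slope $a_i(s)$ of $U$ at the origin along a saturated leg is $-2w(s)$. On an active leg one never stops, so $U=w^2+a_ix+x^2$. Normal reflection at the tip reads $\partial_{s_i}U=-1$ at $x=s_i$, that is,
$\partial_{s_i}a_i=-(1+\partial_{s_i}w^2)/s_i$.
We integrate this up to the level at which the leg becomes saturated,
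\[
K_i(s):=\min\{y\ge s_i:\ y\ge w(s^{i,y})+\half\}.
\]
In both cases the result is
\begin{equation}\label{ai}
a_i(s)=\int_{s_i}^{K_i(s)}\frac{dy+d_y\,w^2(s^{i,y})}{y}-2w\big(s^{i,K_i(s)}\big),
\end{equation}
where the integral is a Stieltjes integral. Finally, the slopes at the origin must balance:
\begin{equation}\label{eq}
\sum_{i=1}^n\bigg[\int_{s_i}^{K_i(s)}\frac{dy+d_y\,w^2(s^{i,y})}{y}-2w\big(s^{i,K_i(s)}\big)\bigg]=0,\qquad s\in(0,\infty)^n .
\end{equation}
This equation is of Volterra type, since at $s$ it involves only values of $w$ at points that dominate $s$ coordinatewise.

\section{Main results}\label{s:main}

\subsection{The solution of the optimal stopping problem}

\begin{thm}\label{main}
Let $n\ge1$. Equation \eqref{eq} has exactly one solution $w:(0,\infty)^n\to[0,\infty)$ that is bounded, continuous and non-increasing in each coordinate. It extends continuously to $[0,\infty)^n$ and vanishes exactly on $[\half,\infty)^n$. For $s\in(0,\infty)^n$ and $0\le x\le s_i$,
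\begin{equation}\label{value}
U(x,i,s)=\begin{cases}
w(s)^2+a_i(s)x+x^2,& s_i<w(s)+\half,\\
(w(s)-x)_+^2+(x-s_i+\half)_+^2,& s_i\ge w(s)+\half,
\end{cases}
\end{equation}
with $a_i$ as in \eqref{ai}. The stopping time \eqref{tau} is optimal from these states and from the origin with $s=0$. In particular, $C_n=2w(0)$.
\end{thm}

Thus the rule near the tip of a leg is the same for all $n$. The legs interact only through the number $w(S_t)$.

\subsection{The maximality principle}

To compare $u=w^2$ with other functions, we write the slope in a form that needs no regularity. For $r>0$, $\theta\ge0$ and a bounded Borel function $h\ge0$ on $[r,\infty)$, put
\begin{align}
F(K)&:=\frac1{4K}-K+\log\frac Kr-\frac\theta r+\int_r^K\frac{h(y)}{y^2}\,dy,\notag\\
a(r,\theta,h)&:=\max\Big\{\sup_{K\ge r\vee1/2}F(K),\ \sup_{0<x\le r}\Big(-x-\frac\theta x\Big)\Big\}.\label{slope}
\end{align}
For a bounded Borel function $v\ge0$ on $(0,\infty)^n$, let $a_i[v](s):=a(s_i,v(s),v(s^{i,\cdot}))$. Lemma~\ref{forms} below shows that $a_i[w^2]$ is the expression in \eqref{ai}. We call $v$ a \emph{supersolution} if $\sum_ia_i[v]\le0$.

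The map $\theta\mapsto\sum_ia(s_i,\theta,v(s^{i,\cdot}))$ is continuous and strictly decreasing, is non-negative at $0$, and tends to $-\infty$. Denote its zero by $\T v(s)$. Then $v$ is a supersolution if and only if $\T v\le v$.

\begin{thm}\label{minimal}
The function $w^2$ is the least supersolution and the only bounded fixed point of $\T$. The iterates $u_k:=\T^k0$ increase to $w^2$, and for $0<\delta\le\half$ and $\one=(1,\dots,1)$,
\[
0\le\frac{C_n^2}4-u_k(\delta\one)\le n\delta+\frac{C_n^2}4\Big(1-\frac{2\delta}{1+C_n}\Big)^k .
\]
\end{thm}

As in \cite{Pes98,KO}, the extremal choice gives the largest stopping region.

\subsection{Bounds for every number of legs}

For $n\ge2$, define $z_n>0$ by
\[
\int_0^{z_n}\frac{ze^z}{1+z}\,dz=n-1 .
\]

\begin{thm}\label{bounds}
For every $n\ge2$,
\[
1+\Big(\frac{n\log n}{n-1}\Big)^2\le C_n^2\le\frac n{n-1}\,z_n^2 .
\]
Moreover, $C_n<\sqrt{n+1}$ for every $n\ge3$. In particular, $1.927<C_3<2$.
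\end{thm}

\subsection{Many legs}

Let $\gamma$ be Euler's constant, and put $\ell_n:=ne^{-\gamma}/2$ and
\[
\Lambda(\theta):=2\sqrt\theta-\log(1+2\sqrt\theta),\qquad\theta\ge0 .
\]
The function $\Lambda$ is increasing, concave and Lipschitz, with $\Lambda'(\theta)=1/(\sqrt\theta+\half)$. Let $Y=Y_n$ be the solution of
\begin{equation}\label{ode}
Y'(\ell)=\Lambda(Y(\ell))+\log(\ell/\ell_n)\quad\text{on }(0,\ell_n),\qquad Y(\ell_n)=0 .
\end{equation}

\begin{thm}\label{asym}
As $n\to\infty$,
\[
C_n=2\sqrt{Y_n(0)}+O(n^{-1/2})\qquad\text{and}\qquad C_n^2=\log^2n+\frac{\pi^2}3-2+O\Big(\frac1{\log n}\Big).
\]
\end{thm}

The variable $\ell$ in \eqref{ode} is local time. When there are many legs, $L_t$ determines the empirical distribution of the maxima with high accuracy, and $\sqrt{Y(L_t)}$ can be used in place of $w(S_t)$.

\section{Examples}\label{s:ex}

For $n=1$, the function $w^2=(\half-s)_+$ solves \eqref{eq}, so $C_1=\sqrt2$. For $n=2$, take
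\[
w^2=\half(1-s_1)^2+\half(1-s_2)^2-\tfrac14\quad\text{if }s_1+s_2\le1,\qquad w=(\half-s_1\wedge s_2)_+\quad\text{otherwise}.
\]
In the first region \eqref{ai} gives $a_1=-a_2=s_2-s_1$. In the second, the slopes are $2w$ on the shorter leg and $-2w$ on the longer. So $C_2=\sqrt3$, and Theorem~\ref{main} recovers the results of \cite{DS,DGM}.

For general $n=m+1\ge2$, the equation can be integrated wherever at most one leg is active. Define $\omega(r)=0$ for $r\ge\half$, and for $r<\half$ define $\omega=\omega(r)>0$ by
\[
r=\frac{m^2-1}{2m^2}\,e^{-2m\omega}-\frac\omega m+\frac1{2m^2}.
\]
Then $(dr+d\omega^2)/r=-2m\,d\omega$ for $r<\half$. Hence $\omega(s_1)$ solves \eqref{eq} on the set where $s_j\ge\omega(s_1)+\half$ for all $j\ge2$, and by Lemma~\ref{contr} below it equals $w$ there. The exponential term vanishes only for $n=2$. For $n\ge3$ the value function is therefore no longer piecewise quadratic.

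\section{Proof of main results}\label{s:proofs}

\begin{lem}\label{forms}
Let $h$ be continuous and non-increasing, let $\theta=h(r)$, and let $K^*:=\min\{y\ge r:y\ge\sqrt{h(y)}+\half\}$. Then
\[
a(r,\theta,h)=\int_r^{K^*}\frac{dy+dh(y)}y-2\sqrt{h(K^*)} .
\]
For constant $h\equiv\theta$ this equals
\[
A(\theta,r):=\log^+\frac{\sqrt\theta+1/2}{r}-2\sqrt\theta ,
\]
which is convex in $\theta$ and non-increasing in $r$.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{Fprime}
F'(K)=\frac{h(K)-(K-\half)^2}{K^2},\qquad F(r)=-2\sqrt\theta+\frac{\frac14-(r-\sqrt\theta)^2}{r}.
\end{equation}
So the first supremum in \eqref{slope} is $F(K^*)$. The second is $-2\sqrt\theta$ if $\sqrt\theta\le r$, and $-r-\theta/r$ otherwise.

If $K^*=r$, then $r\ge\sqrt\theta+\half$. Hence $F(r)\le-2\sqrt\theta$ and $a=-2\sqrt\theta$, as claimed.

Suppose that $K^*>r$. Then the first supremum dominates. For $r\le\half$ this holds because $F(\half)\ge-\theta/r$. For $r>\half$ it holds because $F(r)>-r-\theta/r$, while $F(r)>-2\sqrt\theta$ when $\sqrt\theta\le r<\sqrt\theta+\half$. Since $\sqrt{h(K^*)}=K^*-\half$, we have
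\[
\frac1{4K^*}-K^*=\frac{h(K^*)}{K^*}-2\sqrt{h(K^*)},
\]
and an integration by parts in $F(K^*)$ gives the formula.

Finally, $A(\cdot,r)$ is a supremum of affine functions by \eqref{slope}, and its monotonicity in $r$ is clear.
\end{proof}

Call a set $O\subset(0,\infty)^n$ \emph{increasing} if, together with a point, it contains all points that dominate it. The operator $\T$ acts on functions defined on such a set.

\begin{lem}\label{contr}
Let $v,\tilde v\ge0$ be bounded Borel functions on an increasing set $O$. Let $0<\delta\le\half$ and $\bar K:=\half+\sup\sqrt v$, and let $\|\cdot\|$ be the supremum norm on $O\cap[\delta,\infty)^n$. Then
\[
\|(\T v-\T\tilde v)_+\|\le(1-\delta/\bar K)\,\|(v-\tilde v)_+\| .
\]
In particular, $\T$ is monotone, and if $\T v\ge v$ and $\T\tilde v\le\tilde v$ on $O$, then $v\le\tilde v$ on $O$.
\end{lem}

\begin{proof}
Put $\Delta=\|(v-\tilde v)_+\|$. Suppose that at some $s\in O\cap[\delta,\infty)^n$ the numbers $\theta=\T v(s)$ and $\tilde\theta=\T\tilde v(s)$ satisfy $\theta-\tilde\theta>(1-\delta/\bar K)\Delta$. Fix $i$. Since $\theta>0$, the value $a(s_i,\theta,v(s^{i,\cdot}))$ is attained in \eqref{slope}, either at some $x$ or at some $K$. By \eqref{Fprime} we may take $K\le s_i\vee\bar K$.

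Evaluate the same term with $(\tilde\theta,\tilde v)$ in place of $(\theta,v)$. In the first case it increases by $(\theta-\tilde\theta)/x>0$. In the second it increases by at least
\[
\frac1{s_i}\Big(\theta-\tilde\theta-\Delta\Big(1-\frac{s_i}K\Big)\Big)>0 .
\]
So $a(s_i,\theta,v(s^{i,\cdot}))<a(s_i,\tilde\theta,\tilde v(s^{i,\cdot}))$ for every $i$. This is impossible, because both sides sum to zero. The last assertions follow since $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{minimal}]
Put $w:=\sqrt u$, where $u$ comes from \eqref{problem}. By Lemma~\ref{general}, $w$ is bounded, continuous and non-increasing on $[0,\infty)^n$. Fix $s\in(0,\infty)^n$ and write $\phi_i(x):=U(x,i,s)$ for $0\le x\le s_i$. As in \cite{EO}, we analyse one excursion at a time, using the concavity method for one-dimensional problems (cf.\ \cite{DK}).

\medskip\noindent\emph{Step 1: the balance at the origin.}
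Apply \eqref{DP} with exit times from subintervals of $[0,s_i]$. This shows that $\phi_i(x)-x^2$ is concave, and that it is affine on every interval on which $\phi_i>0$. Since $\phi_i\ge0$, it follows that $\phi_i'$ exists and vanishes at every zero of $\phi_i$ in $(0,s_i)$.

Let $\alpha_i:=\phi_i'(0+)\in(-\infty,\infty]$. Now start at the origin and apply \eqref{DP} at the first time that $X=\varepsilon<\min_js_j$. This gives $u(s)\ge n^{-1}\sum_i\phi_i(\varepsilon)-\varepsilon^2$, with equality for small $\varepsilon$ if $u(s)>0$. If $u(s)=0$, then all $\alpha_i\ge0$. In either case,
\begin{equation}\label{balance}
\sum_i\alpha_i=0,\qquad\text{and all }\alpha_i=0\text{ if }u(s)=0 .
\end{equation}

\medskip\noindent\emph{Step 2: lower bounds.}
If $s_i\ge\half$, the rule ``stop when $X\le S^i-\half$'' does not leave leg $i$. By \eqref{DS},
\begin{equation}\label{tip}
\phi_i(x)\ge(x-s_i+\half)_+^2\qquad\text{if }s_i\ge\half .
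\end{equation}
In particular, $U(K,i,s^{i,K})\ge\frac14$ for $K\ge\half$. Let $F$ be formed with $r=s_i$, $\theta=u(s)$ and $h=u(s^{i,\cdot})$. Then \eqref{DP} and \eqref{plan} give
\begin{equation}\label{lower}
\phi_i(x)\ge u(s)+xF(K)+x^2,\qquad K\ge s_i\vee\half .
\end{equation}
So $\alpha_i\ge F(K)$. By concavity we also have $u(s)+\alpha_ix\ge\phi_i(x)-x^2\ge-x^2$ for $0<x\le s_i$. Hence
\begin{equation}\label{alphage}
\alpha_i\ge a_i[u](s).
\end{equation}

\medskip\noindent\emph{Step 3: legs on which $\phi_i$ has a zero.}
Let $x_0\in[0,s_i]$ be the smallest zero. We first show that $s_i\ge\half$. Otherwise \eqref{lower} with $K=\half$ gives
\[
\phi_i(x)\ge x^2+x\log\frac1{2s_i}.
\]
Then $x_0=0$ and $\alpha_i>0$, which contradicts \eqref{balance}. So $s_i\ge\half$, and \eqref{tip} yields $x_0\le s_i-\half$.

Since $U$ is non-increasing in $s_i$, it vanishes at $(x_0,i,s^{i,y})$ for all $y\ge s_i$. The spider started at $x\ge x_0$ on leg $i$ therefore does not pass $x_0$ before $\tau_D$. By the supermartingale property of \eqref{DS}, equality holds in \eqref{tip} on $[x_0,s_i]$.

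If $x_0>0$, Step~1 gives $\phi_i(x)=(x_0-x)^2$ on $[0,x_0]$. So $x_0=w(s)$, and this is also true if $x_0=0$. Thus the leg is saturated and $\phi_i$ is given by the second line of \eqref{value}. In particular, $\phi_i(s_i)=\frac14$, and $\alpha_i=-2w(s)=a_i[u](s)$ by Lemma~\ref{forms}.

\medskip\noindent\emph{Step 4: legs on which $\phi_i>0$.}
Here $\phi_i(x)=u(s)+\alpha_ix+x^2$. Let $K$ be the infimum of those $y\ge s_i$ for which $U(\cdot,i,s^{i,y})$ has a zero in $[0,y]$. By continuity $K>s_i$, and the infimum is attained if it is finite.

For finite $y\in[s_i,K]$, the exit time of $X$ from $(0,y)$ is at most $\tau_D$, so \eqref{DP} holds with equality at that time. If $K=\infty$, this gives
\[
\phi_i(x)\le\sup U+x\log(y/s_i)-x(y-x)\to-\infty\qquad(x>0,\ y\to\infty),
\]
which is absurd. So $K<\infty$. Step~3, applied at $s^{i,K}$, shows that $K\ge\half$ and $U(K,i,s^{i,K})=\frac14$. Taking $y=K$ and using \eqref{plan}, we get $\alpha_i=F(K)\le a_i[u](s)$. Together with \eqref{alphage}, this gives $\alpha_i=a_i[u](s)$.

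The leg is active. Otherwise we would have $\alpha_i=-2w(s)$, and $\phi_i(x)=(x-w(s))^2$ would have a zero in $[0,s_i]$.

\medskip\noindent\emph{Step 5: conclusion.}
By Steps 3 and 4 and \eqref{balance}, we have $\sum_ia_i[u]=0$, that is, $\T u=u$. By Lemma~\ref{forms}, $w$ solves \eqref{eq} and \eqref{value} holds. Conversely, the square of any bounded, continuous, non-increasing solution of \eqref{eq} is a fixed point of $\T$. So uniqueness and minimality follow from Lemma~\ref{contr}.

The zero function is a fixed point of $\T$ on $[\half,\infty)^n$, so $u=0$ there. If $u(s)=0$, then Step~3 gives $s_i\ge\half$ for all $i$. By monotonicity, $u$ is also positive at points with a zero coordinate.

For $s\in(0,\infty)^n$, Steps 3 and 4 show that $U(x,i,s)=0$ if and only if $w(s)\le x\le s_i-\half$. Hence $\tau_D=\tau^*$. This remains true from the origin with $s=0$, since $u(0)>0$ and $S_t\in(0,\infty)^n$ for all $t>0$. Now \eqref{Cn} gives $C_n=2w(0)$.

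Finally, $u_k\le u_{k+1}\le u$ by monotonicity of $\T$. Lemma~\ref{contr}, with $v=u$ and $\bar K=(1+C_n)/2$, gives $u-u_k\le(1-\delta/\bar K)^ku(0)$ on $[\delta,\infty)^n$. Since $0\le u(0)-u(\delta\one)\le n\delta$, the error bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounds}]
\emph{The lower bound.} Start at the origin and wait until $X=K\ge\half$, which takes expected time $K^2$. For $y<K$, a given leg is explored up to $y$ before this time with probability
\[
\frac{1/y}{1/y+(n-1)/K}=\frac K{K+(n-1)y}.
\]
The expected length visited is therefore $Kh_n$, where $h_n:=n\log n/(n-1)\geq1$. By \eqref{DP} and \eqref{tip}, $u(0)\ge Kh_n-K^2+\frac14$. Now take $K=h_n/2$.

\medskip\noindent\emph{The upper bound.} We construct a supersolution that is a sum over the legs. Let $g$ be bounded, continuous and non-increasing on $(0,\infty)$, with $g=0$ on $[\half,\infty)$, and put
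\[
G_g(r):=\int_{r\wedge1/2}^{1/2}\frac{dy+dg(y)}y .
\]
For $h=g+\theta$ with $\theta\geq0$, Lemma~\ref{forms} applies with $K^*=r\vee(\sqrt\theta+\half)$ and gives
\begin{equation}\label{block}
a\big(r,g(r)+\theta,g+\theta\big)\le G_g(r)-\Lambda(\theta).
\end{equation}

Next let $\Phi$ be continuous and non-decreasing with $\Phi(0)=0$, and define $f_0$ by $\int_0^{f_0}e^{\Phi}=\half$. The function
\[
\varrho(\varphi):=e^{-\Phi(\varphi)}\int_\varphi^{f_0}e^{\Phi},\qquad0\le\varphi\le f_0,
\]
decreases strictly from $\half$ to $0$. Let $f$ be its inverse, extended by zero to $[\half,\infty)$. For $\varphi<f_0$,
\begin{equation}\label{rho}
\int_0^\varphi\frac{d\varphi'}{\varrho(\varphi')}=-\log\Big(1-2\int_0^\varphi e^\Phi\Big)=-\log(2\varrho(\varphi))-\Phi(\varphi).
\end{equation}
Consequently $G_f=\Phi\circ f$.

Take $\Phi(\varphi)=\Lambda((n-1)\varphi)$ and $v(s)=\sum_jf(s_j)$. By \eqref{block} and the concavity of $\Lambda$,
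\[
a_i[v](s)\le\Phi(f(s_i))-\Lambda\Big(\sum_{j\ne i}f(s_j)\Big)\le\Phi(f(s_i))-\frac1{n-1}\sum_{j\ne i}\Phi(f(s_j)).
\]
The right-hand sides sum to zero, so $v$ is a supersolution, and $u(0)\le nf_0$ by Theorem~\ref{minimal}. The substitution $z=2\sqrt{(n-1)\varphi}$ in the definition of $f_0$ shows that $4(n-1)f_0=z_n^2$. This is the upper bound.

\medskip\noindent\emph{Comparison with $\sqrt{n+1}$.} For $z\geq0$ we have $e^z-(1+z)(1+z^2/3)\ge z^2(z-2)^2/24\ge0$. Let $n\ge4$ and $m=n-1/n$. Then
\[
\int_0^{\sqrt m}\frac{ze^z}{1+z}\,dz\ge\frac m2+\frac{m^2}{12}=m-\frac34+\frac{(m-3)^2}{12}>n-1 .
\]
So $z_n^2<m$, and $C_n^2<nm/(n-1)=n+1$. The case $n=3$ needs a better supersolution, which is given in Appendix~\ref{app:B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asym}]
Extend $\Lambda$ by $\Lambda(\theta)=2\theta$ for $\theta<0$, so that it is $C^1$ and Lipschitz. Then \eqref{ode} has a unique solution, which is continuous on $[0,\ell_n]$. Since $Y''=\Lambda'(Y)Y'+1/\ell$ and $Y'(\ell_n)=0$, the function $Y$ is strictly decreasing, and so it is positive on $[0,\ell_n)$. Put $Y=0$ on $[\ell_n,\infty)$. Throughout the proof $n$ is large, and implied constants are absolute.

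\medskip\noindent\emph{Step 1: expansion of $Y(0)$.}
Let $\lambda=\log n$, $k=\lambda/2$ and $\theta_0=(k-\half)^2$, so that $\Lambda'(\theta_0)=1/k$. Define $\eta$ and $Q$ by
\[
Y(kr)=\theta_0+k\eta(r),\qquad Q(r):=\Lambda(\theta_0)+\eta(r)-\Lambda(Y(kr)).
\]
By concavity $Q\ge0$. We have $-\Lambda''(\theta)=1/(2\sqrt\theta(\sqrt\theta+\half)^2)\le\half\theta^{-3/2}$, and comparison with $2\sqrt\theta$ gives $Q\le(\sqrt Y-\sqrt{\theta_0})^2/\sqrt{\theta_0}$. It follows that
\begin{equation}\label{Q}
Q=O(\eta^2/k),\qquad 4kQ=\eta^2+O\big((\eta^2+|\eta|^3)/k\big).
\end{equation}
Here the second estimate comes from Taylor's formula when $k|\eta|\le\theta_0/2$, and from the first estimate otherwise.

Since $\Lambda(\theta_0)+\log(k/\ell_n)=\gamma-1$, equation \eqref{ode} becomes
\[
\eta'-\eta=\log r+\gamma-1-P,\qquad P(r):=Q(r)+\log^+(kr/\ell_n)\ge0,
\]
and this holds for all $r>0$. As $\eta$ is bounded,
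\begin{equation}\label{eta}
\eta(r)=1-\mu(r)+\int_0^\infty e^{-y}P(r+y)\,dy,\qquad\mu(r):=\int_0^\infty e^{-y}\big(\log(r+y)+\gamma\big)\,dy .
\end{equation}
Note that $0=\mu(0)\le\mu(r)\le\log(1+r)+\gamma$.

By \eqref{eta}, $\eta\ge1-\mu$. Where $\eta>0$ we have $Y>\theta_0$, and so $\eta'\ge\log r+\gamma-1$. Since $\eta$ is eventually negative,
\[
\eta\le\int_0^\infty(1-\gamma-\log r)_+\,dr=e^{1-\gamma}<2 .
\]
Thus $|\eta(r)|\le2+\log(1+r)$. By \eqref{Q}, $P(r)=O((1+r)/\lambda)$, and then \eqref{eta} gives $\eta=1-\mu+O((1+r)/\lambda)$. Using \eqref{eta} at $r=0$ and \eqref{Q} once more, we find
\[
4Y(0)=4\theta_0+4k+4k\int_0^\infty e^{-r}P(r)\,dr=\lambda^2+1+\int_0^\infty e^{-r}(1-\mu(r))^2\,dr+O(1/\lambda).
\]

To evaluate the integral, expand in the Laguerre polynomials $\mathcal L_j$, which are orthonormal for $e^{-r}dr$. Their generating function shows that $\log r+\gamma$ has coefficients $c_0=0$ and $c_j=-1/j$ for $j\ge1$. By Fubini's theorem and the identity $\int_0^r\mathcal L_j=\mathcal L_j(r)-\mathcal L_{j+1}(r)$, the coefficients of $\mu$ are $c_j-c_{j+1}$. The integral therefore equals $\sum_{j\ge1}j^{-2}(j+1)^{-2}=\pi^2/3-3$, and
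\begin{equation}\label{Y0}
4Y(0)=\lambda^2+\frac{\pi^2}3-2+O(1/\lambda).
\end{equation}

\medskip\noindent\emph{Step 2: a pathwise identity.}
Start the spider at the origin with $s=\delta\one$, where $0<\delta<\half$. The processes
\[
\omega:=\sqrt{Y(L)},\qquad\beta^j:=\log^+\frac{\omega+1/2}{S^j},\qquad\rho^j:=\omega\vee(S^j-\half)
\]
are continuous and of finite variation. In the spirit of the Az\'ema--Yor martingales \cite{AY}, put
\[
H^j:=X^j\beta^j+(\omega-X^j)_+^2+(X^j-\rho^j)_+^2,\qquad H:=\sum_jH^j-(n-1)\omega^2 .
\]
Since $H^j=\omega^2$ when $X^j=0$, we have $H=H^I\ge0$. Moreover, $H=0$ on the random set
$\mathcal Z:=\{t:\omega_t\le X_t\le S^{I_t}_t-\half\}$.

The measures $dL$ and $d\omega$ are carried by $\{X=0\}$, and $dS^j$ is carried by $\{X^j=S^j\}$. So \eqref{Xj} and the It\^o--Tanaka formula give
\[
dH^j=dN^j+d(\omega^2)+n^{-1}(\beta^j-2\omega)\,dL-dS^j+1_{\{I=j,\ X\notin[\omega,\rho^j]\}}\,dt ,
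\]
where $N^j$ is the integral of a bounded process against $B$. The term $-dS^j$ comes from $X^jd\beta^j$ while $S^j<\omega+\half$, and from the last summand of $H^j$ otherwise. Summing over $j$, with $N=\sum_jN^j$,
\begin{equation}\label{ito}
R_t-R_0-t+H_t=Y(0)+N_t+\int_0^{L_t}\xi_\delta(\ell)\,d\ell-\mathrm{Leb}(\mathcal Z\cap[0,t]).
\end{equation}
Here
\[
\xi_\delta(\ell):=Y'(\ell)+\frac1n\sum_jA\big(Y(\ell),\delta\vee M^j(\ell)\big),
\]
and $M^j(\ell)$ is the greatest height reached on leg $j$ by local time $\ell$.

Let $\sigma:=\inf\mathcal Z$ and $\bar K:=1+w(0)\vee\sqrt{Y(0)}$. By Theorem~\ref{bounds} and \eqref{Y0}, $\bar K=O(\lambda)$. Let $\zeta$ be the first time after $X$ reaches $\bar K$ at which $X$ lies $\half$ below its running maximum. Then $\tau^*\vee\sigma\le\zeta$ and $\E[\zeta]<\infty$, and $L_\zeta$ is exponentially distributed with mean $\bar K$.

Take expectations in \eqref{ito} at $\tau^*$ to bound $u(\delta\one)$ from above, and at $\sigma$ to bound it from below. With the Cauchy--Schwarz inequality we obtain
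\[
|u(\delta\one)-Y(0)|\le\E\int_0^{L_\zeta}|\xi_\delta(\ell)|\,d\ell\le\int_0^\infty e^{-\ell/(2\bar K)}\|\xi_\delta(\ell)\|_2\,d\ell .
\]
For fixed $\ell$, the variables $e_j:=\ell/(nM^j(\ell))$ are independent standard exponentials. Also $|\xi_\delta-\xi_0|\le n^{-1}\sum_j\log^+(\delta ne_j/\ell)$. By dominated convergence we may let $\delta\downarrow0$, which gives
\begin{equation}\label{err}
|u(0)-Y(0)|\le\int_0^\infty e^{-\ell/(2\bar K)}\|\xi_0(\ell)\|_2\,d\ell .
\end{equation}

\medskip\noindent\emph{Step 3: the error term.}
For $\ell<\ell_n$, equation \eqref{ode} and the formula for $A$ give
\[
\xi_0(\ell)=\frac1n\sum_j(\log e_j+\gamma)+\frac1n\sum_j\log^+\frac{M^j(\ell)}{\sqrt{Y(\ell)}+1/2}.
\]
The first average has mean zero and variance $\pi^2/(6n)$. The terms of the second are independent and bounded by $\log^+(2\ell/(ne_j))$, which has mean at most $2\ell/n$ and second moment at most $4\ell/n$. Hence
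\[
\|\xi_0(\ell)\|_2=O(n^{-1/2}+\ell/n).
\]
For $\ell\ge\ell_n$ we have $0\le\xi_0(\ell)\le e^\gamma n^{-1}\sum_je_j$, so the same bound holds.

By \eqref{err}, $|u(0)-Y(0)|=O(\lambda n^{-1/2})$. Since $u(0)\ge\lambda^2/4$ by Theorem~\ref{bounds}, both assertions follow from \eqref{Cn} and \eqref{Y0}.
\end{proof}

\appendix

\section{An auxiliary result}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{general}]
Write $B^*_t=\sup_{r\le t}|B_r|$. Before the first visit to the origin $X=x+B$, and afterwards $X_t=B_t-\inf_{r\le t}B_r$. Hence $R_t-R_0\le2nB^*_t$, and
\begin{equation}\label{dom}
R_t-R_0-t\le\Xi-t/2,\qquad\Xi:=\sup_{r\ge0}(2nB_r^*-r/2)\in L^1 .
\end{equation}
So $0\le U\le\E[\Xi]$.

Since $R_t-R_0=\sum_j(\sup_{r\le t}X^j_r-s_j)_+$, the function $U$ is non-increasing and $1$-Lipschitz in each $s_j$. Use this expression for the gain to define $U$ for $x>s_i$ as well; the extension is locally bounded.

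Let $p$ and $p'$ be points of one leg, possibly the origin, at distance $d\le\varepsilon/2$. Starting from $p$, wait until the spider hits $p'$ or is at distance $\varepsilon$ from $p'$. In the first case continue with a nearly optimal rule for $(p',s)$, and in the second case stop. The wait has mean $O(\varepsilon^2)$ and the second case has probability $O(d/\varepsilon)$, with constants depending only on $n$. Thus
\[
U(p,s)\ge(1-O(d/\varepsilon))\,U(p',s)-O(\varepsilon^2),
\]
and $U$ is continuous.

We now use the general theory of optimal stopping (\cite[Chapter~3]{Shi}; see also \cite[Section~2]{PS}), in the following form. Consider a continuous strong Markov process, here $(t,X_t,I_t,S_t)$, with a continuous gain and a continuous value function. Suppose that the gain process is integrable at fixed times, is bounded above by an integrable random variable, and tends to $-\infty$. Then the first time at which value and gain coincide is finite and optimal. The value process is a supermartingale, and it is a martingale up to that time.

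These hypotheses hold by \eqref{dom}, which also shows that $\E[\tau_D]\le2\E[\Xi]$. Optional stopping gives \eqref{DP}, because $U$ is bounded and $B^*_T$ is integrable when $T$ is.
\end{proof}

\section{The case of three legs}\label{app:B}

We prove that $C_3<2$. The idea is to lower the supersolution of Theorem~\ref{bounds} once some leg has been explored beyond $\frac34$. Let $\chi(\varphi):=\varphi-\min(\varphi/2,\,0.04)$. Let $\Phi$ vanish at $0$, take the values in the table at the three nodes shown, and be linear in between.

\begin{center}
\begin{tabular}{l|ccc}
$\varphi$ & $0.08$ & $0.2$ & $0.333$\\
$\chi(\varphi)$ & $0.04$ & $0.16$ & $0.293$\\
$\Phi(\varphi)$ & $0.223$ & $0.480$ & $0.708$\\ \hline
right-hand side of \eqref{condA} exceeds & $0.224$ & $0.481$ & $0.709$\\
left-hand side of \eqref{condB} is below & $0.322$ & $0.579$ & $0.807$\\
right-hand side of \eqref{condB} exceeds & $0.324$ & $0.602$ & $0.852$
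\end{tabular}
\end{center}

The integrals of $e^\Phi$ over the three intervals are $0.0896\ldots$, $0.1710\ldots$ and $0.2414\ldots$, and their sum exceeds $\half$. Define $f_0$, $\varrho$ and $f$ from $\Phi$ as in the proof of Theorem~\ref{bounds}. Then $0.2<f_0<0.333$. Put $\tilde f:=\chi\circ f$ and
\[
v(s):=\begin{cases}\sum_jf(s_j),&\max_js_j<\frac34,\\[2pt] \sum_j\tilde f(s_j),&\text{otherwise.}\end{cases}
\]
It suffices to show that $v$ is a supersolution, since then $C_3^2=4u(0)\le12f_0<4$. Write $f_j=f(s_j)$ and $\tilde f_j=\tilde f(s_j)$.

\medskip\noindent\emph{The case $\max_js_j<\frac34$.}
Let $\theta_i=\sum_{j\ne i}\tilde f_j$ and $\Delta_i=\sum_{j\ne i}(f_j-\tilde f_j)$. Then
\[
v(s^{i,y})=f(y)+\theta_i+\Delta_i1_{\{y<3/4\}} .
\]
The last summand lowers the terms in \eqref{slope} by $\Delta_i/(K\wedge\frac34)$ and $\Delta_i/x$ respectively, and so by at least $\frac43\Delta_i$. By \eqref{block}, $a_i[v]\le\Phi(f_i)-\Lambda(\theta_i)-\frac43\Delta_i$. Summing over $i$ and using the concavity of $\Lambda$, we get $\sum_ia_i[v]\le0$ provided that
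\begin{equation}\label{condA}
\Phi(\varphi)\le\Lambda(2\chi(\varphi))+\tfrac83(\varphi-\chi(\varphi)),\qquad0\le\varphi\le0.333 .
\end{equation}

\medskip\noindent\emph{The case $\max_js_j\ge\frac34$.}
Say $s_1\ge\frac34$. By Lemma~\ref{forms},
\[
a_1[v]=A(\tilde f_2+\tilde f_3,s_1)\le\half A(2\tilde f_2,\tfrac34)+\half A(2\tilde f_3,\tfrac34).
\]
By \eqref{block}, $a_2[v]\le G_{\tilde f}(s_2)-\Lambda(\tilde f_3)$, and likewise with the indices $2$ and $3$ exchanged. Moreover, $G_{\tilde f}=(\Phi+J)\circ f$, where
\[
J(\varphi):=\frac12\int_0^{\varphi\wedge0.08}\frac{d\varphi'}{\varrho(\varphi')}\le-\frac12\log(1-2\cdot0.0897)<0.099
\]
by \eqref{rho}. Hence $\sum_ia_i[v]\le0$ provided that
\begin{equation}\label{condB}
\Phi(\varphi)+J(\varphi)\le\Lambda(\chi(\varphi))-\half A(2\chi(\varphi),\tfrac34),\qquad0\le\varphi\le0.333 .
\end{equation}

\medskip
Between consecutive nodes, the left-hand sides of \eqref{condA} and \eqref{condB} are convex and the right-hand sides are concave. It is therefore enough to check the nodes. At $\varphi=0$ all four sides vanish. At the other nodes, the right-hand side of \eqref{condB} equals $\Lambda(\chi)+\half\Lambda(2\chi)+\half\log\frac32$. To five decimals,
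\begin{gather*}
\Lambda(0.04)=0.06353,\qquad\Lambda(0.16)=0.21221,\qquad\Lambda(0.293)=0.34898,\\
\Lambda(0.08)=0.11736,\qquad\Lambda(0.32)=0.37461,\qquad\Lambda(0.586)=0.60239 .
\end{gather*}
These values give the last three rows of the table, so both conditions hold and $C_3<2$. \qed

\end{document}
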